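\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vh}{\widehat V}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CE}{\mathcal{E}}

\title{Schur Complements and Positivity for\\ Supersymmetric Hyperbolic $\sigma$-models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crawford proved that the partition function of the $\HH^{2|2N}$ $\sigma$-model is a polynomial of degree $N-1$ in each coupling constant, and that its derivatives are positive under restrictions on their order or on the pinning. We give a short proof which uses no Grassmann variables. The partition function is an integral over the diagonal entries of a positive definite matrix, and a Schur complement reduces its dependence on one coupling to a $2\times2$ integral. The argument shows that all coefficients are strictly positive for every pinning, as Crawford had suspected. It also gives monotonicity for all real $N\geq1$. As an application we recover the polynomial decay of fractional moments on $\Z^2$, with an explicit exponent.
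\end{abstract}

\section{Introduction}

We start with the definition of the model. Let $V$ be a finite non-empty set, with couplings $J_{ij}=J_{ji}\geq0$ and masses $\eps_j\geq0$. A graph on $V$ is encoded by setting $J_{ij}=0$ on its non-edges, and $J_{jj}=0$. We treat the masses as couplings to one more vertex $\delta$:
\[
\Vh=V\cup\{\delta\},\qquad J_{j\delta}=J_{\delta j}=\eps_j,\qquad t_\delta=0 .
\]
From now on $J$ stands for all of these \emph{weights}, and $(ij)$ runs over unordered pairs of distinct points of $\Vh$. We call $J$ \emph{connected} if the pairs with $J_{ij}>0$ form a connected graph on $\Vh$.

For $t\in\R^V$ define the action $F(t)$ and the $V\times V$ matrix $D(t)$ by
\begin{equation}\label{E:FD}
F(t)=\sum_{(ij)}J_{ij}\big(\cosh(t_i-t_j)-1\big),\qquad
D_{jk}(t)=\begin{cases}\sum_{\ell\in\Vh}J_{j\ell}\,e^{t_\ell-t_j}& k=j,\\[2pt] -J_{jk}& k\neq j.\end{cases}
\end{equation}
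Writing $e^tf$ for the vector $(e^{t_j}f_j)_{j\in V}$ and setting $f_\delta=0$, we have
\begin{equation}\label{E:Lap}
(e^tf)\cdot D(t)(e^tf)=\sum_{(ij)}J_{ij}\,e^{t_i+t_j}(f_i-f_j)^2 .
\end{equation}
So $D(t)$ is positive definite when $J$ is connected. For such $J$ and real $a\geq1/2$, the partition function is
\begin{equation}\label{E:Z}
Z_J=\int_{\R^V}e^{-F(t)}\,[\det D(t)]^a\prod_{j\in V}\frac{dt_j}{\sqrt{2\pi}} .
\end{equation}
It is finite because $F(t)\geq c|t|^2$ and $\det D(t)\leq Ce^{C|t|}$. We write $\langle\cdot\rangle_J$ for the corresponding Gibbs state. When $a=N-1/2$ with $N$ a positive integer, this is the $t$-marginal of the $\HH^{2|2N}$ model, and $Z_J$ is the quantity denoted $Z_{G,a,J,\eps}$ in \cite{C}.

\subsection{Overview and Motivation}

At $a=1/2$ one has $Z_J=1$ \cite{DSZ}. At $a=3/2$ the partition function counts weighted spanning forests \cite{CJSSS,BCHS}. For larger $a$ no such description is known, and the substitute is the main theorem of Crawford \cite[Theorem 1.3]{C}. For $a=n+1/2$ with $n$ a positive integer, and an edge $e$, it states that
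\begin{itemize}
\item $Z_J$ is a polynomial of degree $n$ in $J_e$;
\item $\partial_{J_e}^kZ_J>0$ for $k\leq\lceil n/2\rceil$ and for $k=n$;
\item $\partial_{J_e}^kZ_J\geq0$ for all $k\leq n$, if there is a single non-zero mass and it is at most $1$.
\end{itemize}
In particular $Z_J$ increases with $J_e$, which is what Mermin--Wagner arguments in two dimensions require. Crawford suspected that the condition on the masses is unnecessary. His proof, the only one we know, passes by supersymmetric localization to a purely fermionic model. It then iterates Ward identities and compares the resulting terms through estimates on Hermite coefficients. For recent work on these models see \cite{DDF}.

Our tools come from the case $a=1/2$. Sabot, Tarr\`es and Zeng \cite{STZ} introduced the diagonal entries of $D$ as integration variables. The resulting law behaves well under Schur complements \cite{SZ,LW}, and the effective weight between two vertices defined in this way appears in Poudevigne's work on monotonicity \cite{P}. The closest earlier work is that of Letac and Weso\l owski \cite{LW}. They give the change of variables we need and deduce $Z_J=1$ at $a=1/2$ without supersymmetry. They also consider the integral \eqref{E:Y} below with a general exponent, and evaluate it on trees in terms of Bessel functions. What we add is that this integral is the partition function for every $a$, and that on an arbitrary graph a Schur complement determines the form of its dependence on one edge, although the integral itself cannot be evaluated.

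\subsection{Summary of Results and Discussion}

Our main result is the following.

\begin{theorem}[Positivity of the Coefficients]\label{T:Main}
\leavevmode
\begin{enumerate}
\item Let $a=n+1/2$ with $n\geq0$ an integer. On connected weights, $Z_J$ agrees with a polynomial in $J$, which we also denote by $Z_J$. Fix a pair $e$ in $\Vh$ and give all other weights arbitrary non-negative values. Then
\[
Z_J=\sum_{k=0}^nc_k\,J_e^k\qquad\text{with }c_0,\dots,c_n>0 .
\]
In particular $\partial_{J_e}^kZ_J>0$ for all $k\leq n$ and all $J_e\geq0$.
\item For every real $a\geq1/2$, $Z_J$ is non-decreasing in each weight on the set of connected $J$.
\end{enumerate}
\end{theorem}

Part 1 contains all three of Crawford's statements and removes the restrictions on $k$ and on the masses. It applies to the masses as variables too. When $J$ is not connected, $\det D$ vanishes identically and there is no Gibbs state, so $Z_J$ has to be understood as the polynomial extension. This is also the value assigned by the fermionic integral of \cite{C}. The theorem concerns one variable at a time, and we make no claim about mixed derivatives.

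The second result is an application, and is not used in the proof of the first.

\begin{theorem}[Bounds on Laplace Transforms]\label{T:Laplace}
Let $a\geq1/2$ be real, let $0<p<2a$, and put $\theta=p(1-\frac p{2a})$. Let $J$ be connected. Give each pair with $J_{ij}>0$ the conductance $J_{ij}+a$, and let $R$ be the effective resistance between $v\in V$ and $\delta$. Then
\begin{equation}\label{E:LapR}
\langle e^{pt_v}\rangle_J\leq e^{-2\theta^2R}.
\end{equation}
If $V=\Lambda$ is a finite connected subset of $\Z^2$ containing $0$, with nearest neighbor couplings $\beta>0$ and a positive mass at $0$ only, then
\begin{equation}\label{E:LapZ2}
\langle e^{p(t_v-t_0)}\rangle_J\leq(1+2\|v\|_\infty)^{-\theta^2/(4\beta+4a)} .
\end{equation}
\end{theorem}

Polynomial decay is due to Sabot \cite{S} and Kozma and Peled \cite{KP} for $a=1/2$, to \cite{BCHS} for $a=3/2$, and to \cite[Theorem 1.2]{C} for all half-integers. The Fourier estimates of \cite{C} combine monotonicity with a separate contour shift, and we do not revisit them.

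The paper is arranged as follows. Section \ref{S:Rep} rewrites $Z_J$ as a matrix integral, and Section \ref{S:Pos} deduces Theorem \ref{T:Main}. These two sections use only linear algebra and changes of variables. Section \ref{S:Laplace} proves Theorem \ref{T:Laplace}.

\section{A Matrix Representation of the Partition Function}\label{S:Rep}

We write $A>0$ to mean that $A$ is positive definite, and $\one$ for a vector of ones. We need two standard facts.

\medskip\noindent\textbf{Schur complements.}
Consider a symmetric block matrix with $A>0$, and its Schur complement $Q$:
\[
H=\begin{pmatrix}A&-B\\-B^T&C\end{pmatrix},\qquad Q=C-B^TA^{-1}B .
\]
Completing the square shows that $H>0$ if and only if $Q>0$, and that
\begin{equation}\label{E:Schur}
\det H=\det A\,\det Q,\qquad
\one\cdot H\one=m\cdot Am+\one\cdot Q\one,\qquad\text{where }m=\one-A^{-1}B\one .
\end{equation}

\noindent\textbf{Stieltjes' lemma.}
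If $A>0$ has non-positive off-diagonal entries, then $A^{-1}$ has non-negative entries. Indeed, suppose $Au=f$ with $f\geq0$ entrywise, and split $u=u^+-u^-$ into its positive and negative parts. These have disjoint supports, so $u^-\cdot Au^-=u^-\cdot Au^+-u^-\cdot f\leq0$. Hence $u^-=0$.

\medskip
For $x\in\R^{\Vh}$, let $H=H(x)$ be the $\Vh\times\Vh$ matrix with diagonal entries $x_j$ and off-diagonal entries $-J_{jk}$. For any non-negative weights, connected or not, define
\begin{equation}\label{E:Y}
Y_J=\int_{\{H>0\}}e^{-\frac12\one\cdot H\one}\,(\det H)^{a-1}\,dx\ \in(0,\infty].
\end{equation}
Note that $\delta$ plays no special role in this integral.

\begin{lemma}\label{L:Rep}
If $J$ is connected, then $Y_J=\kappa Z_J$, where $\kappa=2^a\Gamma(a)(2\pi)^{|V|/2}$.
\end{lemma}

\begin{proof}
Let $A$ be the $V\times V$ block of $H$. We first show that setting $x_j=D_{jj}(t)$ for $j\in V$, that is $A=D(t)$, gives a bijection from $\R^V$ onto $\{A>0\}$. This is the change of variables of \cite{STZ} and \cite[Corollary 2.5]{LW}.

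By \eqref{E:FD}, the relation $A=D(t)$ is equivalent to $Ae^t=\eps$. By \eqref{E:Lap}, it implies $A>0$. So it suffices to check that $u=A^{-1}\eps$ has strictly positive entries whenever $A>0$. Stieltjes' lemma gives $u\geq0$. If $u_j=0$, then row $j$ of $Au=\eps$ forces $\eps_j=0$, and $u_k=0$ for every $k\in V$ with $J_{jk}>0$. Thus no positive weight joins the zero set of $u$ to the rest of $\Vh$. Since $J$ is connected, that set is empty.

Differentiating \eqref{E:FD} gives $\partial x_j/\partial t_k=-e^{-t_j}D_{jk}e^{t_k}$, so the Jacobian has absolute value $\det D$.

Next replace $x_\delta$ by the Schur complement $\gamma=x_\delta-\eps\cdot A^{-1}\eps=x_\delta-\eps\cdot e^t$. The domain $\{H>0\}$ becomes $\{t\in\R^V,\ \gamma>0\}$, and
\[
dx=\det D\;dt\,d\gamma,\qquad \det H=\gamma\det D,\qquad
\one\cdot H\one=\sum_{j\in\Vh}x_j-2\sum_{(ij)}J_{ij}=2F(t)+\gamma .
\]
Therefore
\[
Y_J=\int_0^\infty e^{-\gamma/2}\gamma^{a-1}\,d\gamma\ \int_{\R^V}e^{-F(t)}[\det D(t)]^a\,dt=\kappa Z_J.\qedhere
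\]
\end{proof}

\section{Proof of Theorem \ref{T:Main}}\label{S:Pos}

\subsection{Reduction to a Single Edge}

Fix a pair $e=\{i,j\}$ in $\Vh$, and fix all weights other than $J_e$.

\begin{lemma}\label{L:Edge}
There are a non-zero positive measure $\nu$ and a function $h\geq0$, both independent of $J_e$, such that for all $J_e\geq0$
\begin{equation}\label{E:Key}
Y_J=\int d\nu\int_0^\infty e^{-r}\,\big[r\,(r+2h+2J_e)\big]^{a-1/2}\,dr .
\end{equation}
\end{lemma}

\begin{proof}
Split $H$ into blocks, with $A$ now indexed by $U=\Vh\setminus\{i,j\}$ and $C$ indexed by $\{i,j\}$. The weight $J_e$ occurs only in $C$. When $A>0$, the Schur complement has the form
\[
Q=\begin{pmatrix}q_i&-w\\-w&q_j\end{pmatrix},\qquad w=J_e+h,\qquad h=(B^TA^{-1}B)_{ij}.
\]
The entries of $B$ are weights, so $h\geq0$ by Stieltjes' lemma. For fixed $A$, the variables $q_i,q_j$ are translates of $x_i,x_j$. By \eqref{E:Schur} and Tonelli's theorem,
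\[
Y_J=\int d\nu_0\int_{\{Q>0\}}e^{-\frac12\one\cdot Q\one}(\det Q)^{a-1}\,dq_i\,dq_j,
\qquad
d\nu_0=1_{\{A>0\}}\,e^{-\frac12m\cdot Am}(\det A)^{a-1}\,dx_U .
\]
The measure $\nu_0$ has a positive density on a non-empty open set, and neither $\nu_0$ nor $h$ involves $J_e$. (If $U$ is empty, $\nu_0$ is a unit mass and $h=0$.)

In the inner integral put $q_i=w+r+y$ and $q_j=w+r-y$. Then
\[
dq_i\,dq_j=2\,dr\,dy,\qquad \tfrac12\,\one\cdot Q\one=r,\qquad\det Q=r(r+2w)-y^2 .
\]
Since $w\geq0$, we have $Q>0$ exactly when $r>0$ and $y^2<r(r+2w)$. Substituting $y=z\sqrt{r(r+2w)}$, the inner integral becomes
\[
b_a\int_0^\infty e^{-r}\,[r(r+2w)]^{a-1/2}\,dr,\qquad b_a=2\int_{-1}^1(1-z^2)^{a-1}\,dz\in(0,\infty).
\]
This is \eqref{E:Key} with $\nu=b_a\nu_0$.
\end{proof}

\subsection{Positivity of the Coefficients}

\begin{proof}[Proof of Theorem \ref{T:Main}]
For $a\geq1/2$ the integrand in \eqref{E:Key} is non-decreasing in $J_e$. Together with Lemma \ref{L:Rep}, this proves part 2. It also shows that $Y_J<\infty$ for all non-negative weights, since $J$ can be increased until it is connected.

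Now let $a=n+1/2$. The binomial theorem turns \eqref{E:Key} into
\[
\frac{Y_J}{\kappa}=\sum_{k=0}^nc_k\,J_e^k,\qquad
c_k=\frac{2^k}{\kappa}\binom nk\int d\nu\int_0^\infty e^{-r}\,r^n\,(r+2h)^{n-k}\,dr .
\]
Each $c_k$ is strictly positive because its integrand is, and is finite because $Y_J$ is finite at $J_e=1$. Thus $Y_J/\kappa$ is a polynomial of degree $n$ in each weight separately. Lagrange interpolation in one variable after another shows that it is a polynomial in all of them jointly. By Lemma \ref{L:Rep} it equals $Z_J$ on connected weights.
\end{proof}

\begin{remark}
At $a=1/2$, \eqref{E:Key} does not depend on $J_e$. Hence $Y_J=Y_0=(2\pi)^{|\Vh|/2}=\kappa$, which is the identity $Z_J=1$. For a single vertex with mass $\eps$, the formula gives
\[
Z_J=\frac1{2^nn!}\int_0^\infty e^{-r}[r(r+2\eps)]^n\,dr .
\]
These are the reverse Bessel polynomials $1$, $1+\eps$, $3+3\eps+\eps^2$, and so on. Lemma \ref{L:Edge} says that on any graph $Z_J$ is a positive mixture of translates $J_e\mapsto J_e+h$, $h\geq0$, of this one polynomial.
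\end{remark}

\section{Bounds on Laplace Transforms: Proof of Theorem \ref{T:Laplace}}\label{S:Laplace}

We follow Sabot's scheme \cite{S}, as do \cite{BCHS,C}. It combines a shift of the field, log-convexity of the determinant, and H\"older's inequality. Using Hoeffding's lemma for the action lets us dispense with any bound on the gradient of the shift.

By \eqref{E:Lap} and the matrix-tree theorem, $\det D(t)=\CT_J(t)$, where
\begin{equation}\label{E:Tree}
\CT_J(t)=e^{-2\sum_{j\in\Vh}t_j}\sum_T\prod_{(ij)\in T}J_{ij}\,e^{t_i+t_j}
\end{equation}
and $T$ runs over the spanning trees on $\Vh$. This expression makes sense for all $t\in\R^{\Vh}$. It is log-convex in $t$, being a positive combination of exponentials of linear functions. Each tree has $|\Vh|-1$ edges, so $\CT_J(t+c\one)=e^{-2c}\,\CT_J(t)$.

The following identity is known \cite{S,BCHS,C}. Here it comes from the symmetry of \eqref{E:Y}.

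\begin{lemma}\label{L:Moment}
If $J$ is connected and $v\in V$, then $\langle e^{2at_v}\rangle_J=1$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:Rep} with $v$ in the role of $\delta$. It shows that $e^{-F}\CT_J^a$ has the same integral over $\{t_v=0\}$ as over $\{t_\delta=0\}$. The map $t\mapsto t-t_v\one$ carries the second space onto the first with Jacobian $\pm1$. It preserves $F$ and multiplies $\CT_J^a$ by $e^{2at_v}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Laplace}]
Write $g_J=e^{-F}\CT_J^a$ for the unnormalized density and put $s=p/(2a)$. Below, $e=(ij)$ runs over pairs with $J_e>0$, and $\nabla_et=t_i-t_j$. Given $\rho\in\R^{\Vh}$ with $\rho_\delta=0$, set
\[
t^+=t+(1-s)\rho,\qquad t^-=t-s\rho,\qquad J'_e=J_e\,e^{-(\nabla_e\rho)^2/8},\qquad
\CE(\rho)=\sum_e(J_e+a)(\nabla_e\rho)^2 .
\]
Hoeffding's lemma \cite{H} states that $\mathbb{E}e^{\lambda X}\leq e^{\lambda^2/8}$ if $X$ is centered and lies in an interval of length one. Let $X$ equal $1-s$ with probability $s$ and $-s$ otherwise, and take $\lambda=\pm\nabla_e\rho$. This gives
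\[
sJ'_e\cosh\nabla_et^++(1-s)J'_e\cosh\nabla_et^-\leq J_e\cosh\nabla_et .
\]
Since $t=st^++(1-s)t^-$, formula \eqref{E:Tree} and log-convexity give
\[
\CT_J(t)\leq\CT_{J'}(t^+)^s\,\CT_{J'}(t^-)^{1-s}\prod_e\frac{J_e}{J'_e}.
\]
Combining the two bounds with $J_e-J'_e\leq J_e(\nabla_e\rho)^2/8$, we obtain
\[
e^{pt_v}g_J(t)\leq e^{\CE(\rho)/8-\theta\rho_v}\,\big[e^{2at^+_v}g_{J'}(t^+)\big]^s\,\big[g_{J'}(t^-)\big]^{1-s}.
\]
Now integrate over $t\in\R^V$. H\"older's inequality, Lemma \ref{L:Moment} for $J'$, and Theorem \ref{T:Main} yield
\[
\langle e^{pt_v}\rangle_J\leq e^{\CE(\rho)/8-\theta\rho_v}\,\frac{Z_{J'}}{Z_J}\leq e^{\CE(\rho)/8-\theta\rho_v}.
\]
By Dirichlet's principle, the minimum of $\CE(\rho)$ for a given $\rho_v$ is $\rho_v^2/R$. The choice $\rho_v=4\theta R$ proves \eqref{E:LapR}.

For \eqref{E:LapZ2} we may assume $v\neq0$. Every spanning tree of positive weight consists of the edge $(0\delta)$ and a spanning tree of $\Lambda$. Hence $\CT_J(t)=\eps_0e^{-t_0}\CT_\Lambda(t-t_0\one)$, where $\CT_\Lambda$ is \eqref{E:Tree} with $\Lambda$ in place of $\Vh$. The action likewise splits into a function of $t_0$ and a function of $t-t_0\one$. So $t-t_0\one$ has the law of the model with $\Vh=\Lambda$ and $\delta=0$, and we apply \eqref{E:LapR} to that model.

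The Nash-Williams inequality \cite[Section 2.5]{LP} bounds $R$ from below by the sum of the inverse total conductances of disjoint edge cutsets separating $0$ from $v$. For $0\leq k<\|v\|_\infty$, take the edges of $\Lambda$ leaving the box $[-k,k]^2$. There are at most $8k+4$ of them, so
\[
R\geq\frac1{\beta+a}\sum_{k=0}^{\|v\|_\infty-1}\frac1{8k+4}\geq\frac{\log(1+2\|v\|_\infty)}{8(\beta+a)} .
\]
Inserting this in \eqref{E:LapR} gives \eqref{E:LapZ2}.
\end{proof}

\end{document}
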